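\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bTh}{\mathbf{\Theta}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Capacity of Multi-Source Fading Relay Networks to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ unicast sessions over a layered Gaussian relay network with $M\geq2$ hops and i.i.d.\ time-varying channel gains distributed as $h$.
With $K$ nodes in each layer, every session is known to achieve $\log P-o(\log P)$ at signal to noise ratio $P$.
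We show that every session achieves $\log P+\inf_{a\in\CC}\E\log|h-a|^2$, whatever the values of $K$ and $M$.
For circularly symmetric fading, this is the capacity of one interference-free link up to a term that vanishes as $P\to\infty$.
The scheme matches the channel gains to algebraic integers and cancels the interference over a finite field.
For Rayleigh fading with at most $L$ nodes per layer, it gives the capacity region to within $\log L+2.5$ bits per user at every $P$.
For two users, two relays per layer, and uniform phase fading, it shows that the sum capacity is $2\log P+o(1)$.
\end{abstract}

\section{Introduction}
Exact capacities of networks with several source--destination (S--D) pairs are rarely known, and two kinds of approximation are used in their place.
The finer kind bounds the error by a constant independent of the signal to noise ratio (SNR) $P$, as Etkin, Tse, and Wang did for the two-user interference channel \cite{ETW}.
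The coarser kind determines only the degrees of freedom (DoF), as Cadambe and Jafar did for the $K$-user interference channel, which has $K/2$ DoF \cite{CJ}.

Relays can double this number.
Jeon, Chung, and Jafar \cite{JCJ} obtained $K$ DoF for two-hop networks with at least $K(K-1)$ relays.
They also obtained $K$ DoF for $K$-hop networks with $K$ nodes per layer, for even $K$ and under a symmetry condition on the fading, and extended this result in \cite{JCJ2}.
After the two-user case was solved in \cite{Gou}, Shomorony and Avestimehr \cite{SA} proved that two hops and $K$ relays suffice for every $K$.
Thus the sum capacity of this $K$-$K$-$K$ network is
\begin{equation*}
C_\Sigma(P)=K\log P+o(\log P),
\end{equation*}
which settles the DoF but allows an unbounded error.

Less is known about the finer approximation.
For $K=2$, two hops, and circularly symmetric fading, Jeon, Wang, and Gastpar \cite{JWG} bounded the gap to the sum capacity.
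With two relays, their gap is $4$ bits for uniform phase fading and about $4.7$ bits for Rayleigh fading.
For general $K$, Niesen, Nazer, and Whiting \cite{NNW} achieved the sum rate $K\log P-7K^3$ under Rayleigh fading, and \cite{KOE} obtained a gap logarithmic in the number of hops.
In both of these works, however, one destination decodes all messages jointly.
To our knowledge, no SNR-independent gap has been proved for the $K$-$K$-$K$ network with $K\geq3$ separate destinations.

Let $h$ denote a channel gain and put
\begin{equation}\label{eq:kappa}
\kappa\triangleq\inf_{a\in\CC}\E\log|h-a|^2 .
\end{equation}
We prove the following for the network model of \cite{JCJ}, assuming that $\kappa$ and $\E|h|^2$ are finite.
\begin{itemize}
\item For any $M\geq2$ hops with at least $K$ nodes per layer, all S--D pairs simultaneously achieve the rate $\log P+\kappa$ (Theorem~\ref{th:main}).
The $o(\log P)$ loss per user in \cite{JCJ,SA} is thereby replaced by an explicit constant that depends on neither $K$ nor $M$.
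No symmetry of the fading is needed.
For Rayleigh fading, the sum rate is at least $K\log P-0.84K$.

\item For arbitrary layer sizes, we find the whole capacity region to within $\log L+O(1)$ bits per user, where $L$ is the largest layer size and the $O(1)$ term depends only on the law of $h$ (Theorem~\ref{th:region}).
For the $2$-$2$-$2$ network at high SNR, the gap to the sum capacity falls to $1.45$ bits for Rayleigh fading and to zero for uniform phase fading (Theorem~\ref{th:high}).
\end{itemize}

Several ingredients come from earlier work.
Matching of channel states was used in \cite{NGJV,JCJ}, and \cite{NNW} combined it with compute-and-forward \cite{NG}.
Signaling along monomials in the channel gains is due to \cite{CJ}.
Replacing the gains in these monomials by the entries of an inverse matrix is the central idea of \cite{SA}.
Finite-field cancellation after compute-and-forward appears in \cite{HC}, and quantization of fading gains to algebraic integers appears in \cite{LCL}.
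Our counting argument is a lattice analogue of the one in \cite{Lim}.
The new step is to choose the matched states so that the monomials generate a lattice whose conditioning does not deteriorate as the symbol extension grows.
This makes the cost of alignment vanish at a fixed SNR.

\section{System Model}
Matrices and vectors are set in boldface, $\bA^\dagger$ is the conjugate transpose, and $\|\cdot\|$ and $\|\cdot\|_F$ are the Euclidean and Frobenius norms.
Logarithms are to base two, $[x]^+=\max\{x,0\}$, and $\gamma\approx0.577$ is Euler's constant.
We write $\GG=\mathbb{Z}[\sqrt{-1}]$ for the ring of Gaussian integers.

\subsection{Gaussian Relay Networks}
The network has layers $1,\ldots,M+1$, where $M\geq2$, and layer $m$ consists of the nodes $(1,m),\ldots,(K_m,m)$.
Here $K_1=K_{M+1}=K$, and source $(k,1)$ has an independent uniform message for destination $(k,M+1)$.
Relays are full duplex.
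At time $t$, node $(j,m+1)$ observes
\begin{equation*}
y_{j,m}[t]=\sum_{i=1}^{K_m}h_{ji,m}[t]x_{i,m}[t]+z_{j,m}[t],
\end{equation*}
where $x_{i,m}[t]$ is sent by node $(i,m)$ under an average power constraint $P$ and the noises are i.i.d.\ $\mc{CN}(0,1)$.
The gains are independent of the noises and are i.i.d.\ copies of $h$ over all $i,j,m,t$.
As in \cite{JCJ}, the matrices $\bH_m[t]=(h_{ji,m}[t])$ are known causally to all nodes.
We assume
\begin{equation}\label{eq:assume}
\nu\triangleq\E|h|^2<\infty,\qquad \kappa>-\infty .
\end{equation}
The second condition implies that $h$ has no atoms.
Remark~\ref{rem:need} shows that it cannot simply be omitted.

\begin{remark}\label{rem:kappa}
We have $\kappa>-\infty$ whenever $\Pr(|h-a|\leq r)\leq Cr^\alpha$ for all $a$ and $r$ and some $C,\alpha>0$.
This covers every bounded density on $\CC$ or on $\mathbb{R}$, and hence Rician fading.
If $h$ is circularly symmetric, Jensen's formula gives $\E\log|h-a|=\E\log\max\{|h|,|a|\}$, so that $\kappa=\E\log|h|^2$.
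In particular, $\kappa=-\gamma\log e\approx-0.833$ for Rayleigh fading, $h\sim\mc{CN}(0,1)$, and $\kappa=0$ for uniform phase fading, where $h$ is uniform on the unit circle.
\end{remark}

\subsection{Capacity Region}
A tuple $(R_1,\ldots,R_K)$ is achievable if there are block codes of these rates whose average error probability tends to zero with the block length.
The closure of the set of achievable tuples is denoted by $\mc C(P)$, and $C_\Sigma(P)$ is the largest sum rate in $\mc C(P)$.

\section{Achievability for $K$-user $M$-hop Networks}
This section treats networks with $K$ nodes in every layer.

\subsection{Algebraic Matching and Interference Cancellation}
The idea is as follows.
Each transmitter $i$ picks a polynomial $u_i$ in $K^2$ variables $T_{ji}$ with coefficients in $\GG$, and sends its values on a grid of channel matrices.
Receiver $j$ then observes noisy values of $\sum_iT_{ji}u_i$.
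It estimates this polynomial and evaluates it at a matrix $\bTh=(\theta_{ji})$ over a finite field, which gives $\sum_i\theta_{ji}u_i(\bTh)$ plus an error.
An outer linear code removes the error, so the hop acts as multiplication by $\bTh$.
Since $\bTh$ is ours to choose, we can make the product over all hops equal to the identity.

While describing the scheme we assume $\kappa>0$ and $P>1$.
The general case will follow by scaling.
Fix $\eta\in(0,1/2)$ with $\sqrt P-\eta>1+4\eta$, and set
\begin{equation*}
\Delta=\frac{\eta}{K\sqrt P}.
\end{equation*}

\subsubsection{Channel quantization}
We first find a polynomial whose zeros follow the law of $h$ and which grows quickly near each zero.

\begin{lemma}\label{lem:g}
There exist a monic polynomial $g$ of some degree $d\geq1$ over $\mathbb{Q}(\sqrt{-1})$, disjoint closed discs $\mc O_1,\ldots,\mc O_d$, and disjoint Borel sets $\mc B_1,\ldots,\mc B_d$ such that, for each $r$:
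\begin{enumerate}
\item[(a)] $g$ has exactly one zero in $\mc O_r$, and $|g|>2$ on the boundary of $\mc O_r$;
\item[(b)] $\Pr(h\in\mc B_r)\geq(1-\eta)/d$, and $|w-a|\leq\Delta$ for all $w\in\mc B_r$ and $a\in\mc O_r$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\tau=\kappa/10$, so that $\E\log|h-a|\geq5\tau$ for all $a$.
Choose $h_{\max}\geq1$ with $\Pr(|h|>h_{\max})\leq\eta/2$ and $\E[\log(2|h|)1_{\{|h|>h_{\max}\}}]\leq\tau$.
Let $h'$ have the law of $h$ conditioned on $|h|\leq h_{\max}$.
Because $|h-a|\leq2|h|$ when $|a|\leq h_{\max}<|h|$, we get
\begin{equation}\label{eq:pot}
\E\log|h'-a|\geq4\tau\quad\text{for }|a|\leq h_{\max}.
\end{equation}
Partition the disc $\{|w|\leq h_{\max}\}$ into finitely many Borel cells of diameter at most $\Delta/2$.

Draw i.i.d.\ copies $a_1,\ldots,a_D$ of $h'$, and call $a_r$ good if
\begin{equation*}
\sum_{s\neq r}\log|a_r-a_s|\geq3\tau D,\qquad
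\min_{s\neq r}|a_r-a_s|\geq2^{-\tau D}.
\end{equation*}
Given $a_r$, the first condition fails with probability tending to zero as $D\to\infty$, by \eqref{eq:pot} and the weak law of large numbers.
By dominated convergence, the same holds unconditionally.
The second condition fails with probability at most $D\Pr(-\log|a_1-a_2|>\tau D)$.
This also tends to zero, since $\log|a_1-a_2|$ is bounded above and hence integrable by \eqref{eq:pot}.

By Markov's inequality and the law of large numbers, we can therefore fix realizations, one for each large $D$, in which $d=D-o(D)$ points are good and each cell $\mc Q$ contains $(1+o(1))D\Pr(h'\in\mc Q)$ points.
Keep only the good points and rename them $a_1,\ldots,a_d$.
Each discarded term $\log|a_r-a_s|$ is at most $\log(2h_{\max})$, so for large $D$,
\begin{equation*}
\prod_{s\leq d,\,s\neq r}|a_r-a_s|\geq2^{2\tau D}\quad\text{for all }r\leq d.
\end{equation*}

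Let $g(T)=\prod_{r\leq d}(T-a_r)$, and let $\mc O_r$ have center $a_r$ and radius $\rho=2^{-\tau D}/D$.
For large $D$, the discs are disjoint, $\rho\leq\Delta/2$, and on each boundary
\begin{equation*}
|g|\geq\rho\,(1-1/D)^{D-1}2^{2\tau D}\geq\frac{2^{\tau D}}{eD}>2 .
\end{equation*}
By Rouch\'e's theorem, (a) survives a small perturbation that moves the non-leading coefficients into $\mathbb{Q}(\sqrt{-1})$.

Finally, split each cell that contains good points into parts of equal probability, one part $\mc B_r$ for each of its good points $a_r$.
This is possible because $h$ has no atoms.
Then $\Pr(h\in\mc B_r)\geq(1-\eta/2)/((1+o(1))d)$, which gives (b) for large $D$.
\end{IEEEproof}

Next we make the coefficients integral by the rounding argument of Fekete and Szeg\H{o} \cite{FS}.
Much more general results on the distribution of conjugate algebraic integers are given in \cite{Smith,OS}.
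We prove the form that we need directly.

\begin{lemma}\label{lem:f}
There exists a monic $f\in\GG[T]$ of some degree $n\geq2$ with the following properties.
\begin{enumerate}
\item[(a)] For every $|\omega|=1$, the polynomial $f-\omega$ has $n$ distinct zeros.
\item[(b)] For every $\ell\geq1$, the $n\ell$ points $a$ of
\begin{equation*}
\mc A_\ell\triangleq\{a\in\CC: f(a)^\ell=1\}
\end{equation*}
can be assigned disjoint Borel sets $\mc B(a)\subseteq\{w:|w-a|\leq\Delta\}$ with $\Pr(h\in\mc B(a))\geq(1-\eta)/(n\ell)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Take $g$ from Lemma~\ref{lem:g} and write $g=T^d+g_1/c$, where $c$ is a positive integer and $g_1\in\GG[T]$ has degree less than $d$.
Let $W\geq1$ bound $|w|$ on all the discs, and choose a positive integer $J$ with $dW^d2^{-J}\leq1/2$.
Let $k>dJ$ be a multiple of $(dJ)!\,c^{dJ}$ such that $2dk+1<2^{k-1}$, and put $n=dk$.
In the expansion
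\begin{equation*}
g^k=\sum_{i=0}^k\binom{k}{i}c^{-i}g_1^i\,T^{d(k-i)},
\end{equation*}
the $i$-th term has degree at most $n-i$, and it lies in $\GG[T]$ if $i\leq dJ$.
Hence the coefficients of $g^k$ in degrees $n-dJ$ and above lie in $\GG$.

The polynomials $T^rg^s$ with $0\leq r<d$ and $0\leq s<k-J$ are monic and have the degrees $0,\ldots,n-dJ-1$.
Rounding one coefficient at a time from the top down, we find complex numbers $|c_{rs}|\leq1$ such that
\begin{equation*}
f_0=g^k+\sum_{r,s}c_{rs}T^rg^s\in\GG[T].
\end{equation*}
On the boundaries of the discs we have $|g|>2$, so
\begin{equation*}
|f_0-g^k|\leq dW^d|g|^{k-J}\leq|g|^k/2 .
\end{equation*}
The polynomial $f_0$ has at most $n-1$ critical values $v$, and for each of them $|v+x|=1$ has at most two real solutions $x$.
Thus for some $x\in\{0,\ldots,2n\}$, the polynomial $f=f_0+x$ has no critical value on the unit circle.
This proves (a).

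For $|\omega|=1$, we have $|f-\omega-g^k|\leq|g|^k/2+2n+1<|g|^k$ on the boundaries.
By Rouch\'e's theorem, $f-\omega$ has exactly $k$ zeros in each $\mc O_r$.
Hence $\mc O_r$ contains $k\ell$ points of $\mc A_\ell$, and splitting $\mc B_r$ into $k\ell$ parts of equal probability proves (b).
\end{IEEEproof}

From now on $f$ is fixed.
Until the end of the proof of Theorem~\ref{th:main}, $o(\cdot)$ and $O(\cdot)$ refer to $\ell\to\infty$ with $K,M,P,\eta,f$ fixed.

\subsubsection{Symbol extension}
Put $N=(n\ell)^{K^2}$ and $N_0=(n\ell-1)^{K^2}$, so that $N_0/N\to1$.
Let $\mc P$ be the set of polynomials over $\GG$ in the variables $T_{ji}$, $1\leq i,j\leq K$, of degree at most $n\ell-1$ in each variable.
Let $\mc P_0$ be the subset with degree at most $n\ell-2$ in each variable.
Then $T_{ji}\mc P_0\subseteq\mc P$.

The polynomials $T^rf(T)^s$ with $0\leq r<n$ and $0\leq s<\ell$ are monic of degrees $0,\ldots,n\ell-1$.
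Therefore the $N$ products
\begin{equation}\label{eq:basis}
\prod_{j,i}T_{ji}^{r_{ji}}f(T_{ji})^{s_{ji}},\quad 0\leq r_{ji}<n,\ 0\leq s_{ji}<\ell,
\end{equation}
form a $\GG$-basis of $\mc P$, and $N_0$ of them form a basis of $\mc P_0$.
Let $[u]\in\CC^N$ be the coordinate vector of a complex linear combination $u$ of these products.

For $|\omega|=1$, let $\mathbf V(\omega)$ be the Vandermonde matrix with rows $(1,a,\ldots,a^{n-1})$, where $a$ runs over the zeros of $f-\omega$.
Its entries are bounded uniformly in $\omega$.
Also $|\det\mathbf V(\omega)|^2$ is the modulus of the discriminant of $f-\omega$, which is continuous and nonzero on the unit circle.
So the singular values of all the $\mathbf V(\omega)$ lie in one interval $[\sigma_1,\sigma_2]$ with $\sigma_1>0$.

The matrix of values of the polynomials $T^rf(T)^s$ on $\mc A_\ell$ equals
\begin{equation*}
\operatorname{diag}\big(\mathbf V(\omega):\omega^\ell=1\big)\,(\mathbf F_\ell\otimes\bI_n),
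\end{equation*}
where $\mathbf F_\ell=(\omega^s)$ is $\sqrt\ell$ times a unitary matrix.
Its singular values therefore lie in $[\sigma_1\sqrt\ell,\sigma_2\sqrt\ell]$.
The matrix of values of \eqref{eq:basis} on the $N$ matrices $\bA=(a_{ji})\in\mc A_\ell^{K\times K}$ is its $K^2$-fold Kronecker power.
Define $\psi(u)\in\CC^N$ by
\begin{equation*}
\psi(u)_{\bA}=\eta\,(\sigma_2\sqrt\ell)^{-K^2}u(\bA),\qquad\bA\in\mc A_\ell^{K\times K}.
\end{equation*}
With $\lambda=\eta(\sigma_1/\sigma_2)^{K^2}$, we obtain
\begin{gather}
\lambda\|[u]\|\leq\|\psi(u)\|\leq\eta\|[u]\|,\label{eq:cond}\\
\psi(T_{ji}u)_{\bA}=a_{ji}\,\psi(u)_{\bA}\quad\text{for }u\in\mc P_0.\label{eq:align}
\end{gather}
The constant $\lambda$ may be very small, but it does not depend on $\ell$.

The transmitters will use the polynomials in
\begin{equation*}
\mc U=\{u\in\mc P_0:\|\psi(u)\|^2\leq NP\}.
\end{equation*}
Over $b$ extended symbols, the estimation errors of a receiver will typically lie in
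\begin{equation*}
\mc E_b=\Big\{(e_\mu)\in\mc P^b:\sum_{\mu=1}^b\|\psi(e_\mu)\|^2\leq bN(1+3\eta)^2\Big\}.
\end{equation*}

\begin{lemma}\label{lem:count}
For each $\ell$ there is a number $\Gamma$ such that $|\mc E_b|\leq\Gamma^b$ for all $b$, and
\begin{equation}\label{eq:ratio}
\frac1N\log\frac{|\mc U|}{\Gamma}\geq2\log\frac{\sqrt P-\eta}{1+4\eta}-o(1).
\end{equation}
Moreover, $N\leq\log|\mc U|=O(N\log N)$ for large $\ell$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:cond}, $\psi(\mc P)$ is a lattice in $\CC^N$, and $\psi(\mc P_0)$ is a lattice in a subspace of complex dimension $N_0$.
For each of them, take the fundamental cell in which the real and imaginary parts of all coordinates lie in $[-1/2,1/2)$.
Both cells lie within distance $\eta\sqrt N$ of the origin.
Their volumes $v$ and $v_0$ are the products of the squared Gram--Schmidt lengths of the basis vectors, where we list the basis of $\psi(\mc P_0)$ first.
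By \eqref{eq:cond}, these lengths lie in $[\lambda,\eta]$, so
\begin{equation}\label{eq:vol}
v_0\leq\eta^{2N_0},\qquad v/v_0\geq\lambda^{2(N-N_0)}=2^{-o(N)}.
\end{equation}

A ball of radius $r\sqrt k$ in $\CC^k$ has volume $(\pi kr^2)^k/k!$, which lies between $(\pi er^2)^k/(e\sqrt k)$ and $(\pi er^2)^k$.
The cells centered at the points of $\psi(\mc U)$ cover the ball of radius $(\sqrt P-\eta)\sqrt N$ in the subspace.
Since $N\geq N_0$,
\begin{equation}\label{eq:U}
|\mc U|\geq\frac{\big(\pi e(\sqrt P-\eta)^2\big)^{N_0}}{e\sqrt{N_0}\,v_0}.
\end{equation}
The cells of the lattice $\psi(\mc P)^b$ centered at the images of the elements of $\mc E_b$ are disjoint and lie in the ball of radius $(1+4\eta)\sqrt{bN}$.
We may thus take
\begin{equation*}
\Gamma=\big(\pi e(1+4\eta)^2\big)^N/v .
\end{equation*}
Now \eqref{eq:vol} and \eqref{eq:U} give \eqref{eq:ratio}.
As $\sqrt P-\eta\geq\eta$, they also give $|\mc U|\geq(\pi e)^{N_0}/(e\sqrt{N_0})\geq2^N$ for large $\ell$.
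Lastly, \eqref{eq:cond} gives $|\mc U|\leq(1+2\sqrt{NP}/\lambda)^{2N}$.
\end{IEEEproof}

\subsubsection{Choice of the finite-field matrices}
By the prime number theorem for arithmetic progressions, for large $\ell$ there is a prime $p\equiv3\pmod4$ with
\begin{equation*}
|\mc U|/4\leq q\triangleq p^2\leq|\mc U| .
\end{equation*}
Then $\FF=\GG/p\GG$ is a field with $q$ elements.
For $\bTh\in\FF^{K\times K}$, let $u(\bTh)\in\FF$ be obtained by reducing $u$ modulo $p$ and substituting $\theta_{ji}$ for $T_{ji}$.
The map $u\mapsto u(\bTh)$ respects sums and products.

\begin{lemma}\label{lem:theta}
For large $\ell$, there exist $\bTh_1,\ldots,\bTh_M\in\FF^{K\times K}$ with
\begin{equation}\label{eq:prod}
\bTh_M\cdots\bTh_1=\bI_K
\end{equation}
and sets $\mc S_1,\ldots,\mc S_M\subseteq\FF$ of size at most $S$, where $\log S=O(\log N)$, such that for each $m$,
\begin{equation*}
\FF=\{u(\bTh_m)+s: u\in\mc U,\ s\in\mc S_m\}.
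\end{equation*}
\end{lemma}
\begin{IEEEproof}
Draw $\bTh_1,\ldots,\bTh_{M-1}$ independently and uniformly from the invertible matrices, and define $\bTh_M$ by \eqref{eq:prod}.
Since $M\geq2$, the matrix $\bTh_M$ is also uniform on the invertible matrices.

Let $u\neq u'$ belong to $\mc U$.
For large $\ell$, \eqref{eq:cond} and $p\geq2^{N/2-1}$ give $\|[u-u']\|\leq2\sqrt{NP}/\lambda<p$.
Hence $u-u'\notin p\mc P$, that is, $u-u'$ is a nonzero polynomial modulo $p$.
Its total degree is at most $D_0=K^2n\ell$.
By the Schwartz--Zippel lemma \cite{Sch}, a nonzero polynomial of total degree at most $D_0$ vanishes on at most a fraction $D_0/q$ of $\FF^{K\times K}$.
Applied to the determinant, the same lemma shows that a fraction at least $1-K/q\geq1/2$ of all matrices are invertible.
Therefore
\begin{equation*}
\Pr\big(u(\bTh_m)=u'(\bTh_m)\big)\leq2D_0/q .
\end{equation*}

Let $X_m$ count the pairs $(u,u')\in\mc U^2$ with $u(\bTh_m)=u'(\bTh_m)$.
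Then
\begin{equation*}
\E X_m\leq|\mc U|+2D_0|\mc U|^2/q\leq3D_0|\mc U|^2/q,
\end{equation*}
so we can fix the matrices such that $\sum_mX_m\leq3MD_0|\mc U|^2/q$.
By the Cauchy--Schwarz inequality, the image $\{u(\bTh_m):u\in\mc U\}$ has at least $|\mc U|^2/X_m\geq q/(3MD_0)$ elements.

Take $S=\lfloor3MD_0\ln q\rfloor+1$ independent uniform translates of this image.
The expected number of elements of $\FF$ left uncovered is at most $qe^{-S/(3MD_0)}<1$, so some choice covers $\FF$.
Let $\mc S_m$ be the corresponding set of shifts.
Lemma~\ref{lem:count} gives $\log S=O(\log N)$.
\end{IEEEproof}

\subsubsection{Transmission scheme}
Each hop uses a sub-block of
\begin{equation*}
n_B=\big\lceil bN/(1-\eta)^{K^2+1}\big\rceil
\end{equation*}
time slots, and each relay forwards with a delay of one sub-block.
We follow one set of messages through the network.

All nodes use the same linear code, namely the kernel of a matrix $\mathbf\Phi\in\FF^{(b-b')\times b}$.
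Node $(i,m)$ also has a dither $\mathbf d_{i,m}\in\FF^b$.
For the analysis, $\mathbf\Phi$ and the dithers are independent, uniform, and known to all nodes.
The code has at least $q^{b'}$ words, and source $i$ maps its $q^{b'}$ messages injectively to codewords $\mathbf c_{i,1}$.

Suppose that node $(i,m)$ holds a codeword $\mathbf c_{i,m}$, and write $\bTh_m=(\theta_{ji})$.
By Lemma~\ref{lem:theta}, the node can use a fixed rule to express the $\mu$-th entry of $\mathbf c_{i,m}+\mathbf d_{i,m}$ as
\begin{equation*}
u_{i,\mu}(\bTh_m)+s_{i,\mu},\qquad u_{i,\mu}\in\mc U,\ s_{i,\mu}\in\mc S_m.
\end{equation*}
Say that slot $t$ has type $\bA\in\mc A_\ell^{K\times K}$ if $h_{ji,m}[t]\in\mc B(a_{ji})$ for all $i$ and $j$.
A slot has at most one type.
In the $\mu$-th slot of type $\bA$, for $\mu\leq b$, the node sends $\psi(u_{i,\mu})_{\bA}$.
In all other slots it is silent.
This rule is causal, and the energy spent is at most $bNP\leq n_BP$.

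Node $(j,m+1)$ collects its observations from the $\mu$-th slot of each type into $\bar{\mathbf y}_{j,\mu}\in\CC^N$, setting missing entries to zero.
It finds $\hat w_{j,\mu}\in\mc P$ such that $\psi(\hat w_{j,\mu})$ is nearest to $\bar{\mathbf y}_{j,\mu}$, breaking ties by a fixed rule.
Define
\begin{equation*}
w_{j,\mu}=\sum_{i=1}^KT_{ji}u_{i,\mu}\in\mc P,\qquad e_{j,\mu}=\hat w_{j,\mu}-w_{j,\mu}.
\end{equation*}
The node evaluates its estimates at $\bTh_m$ and removes the dithers, which yields
\begin{align}
\mathbf r_j&=\big(\hat w_{j,\mu}(\bTh_m)\big)_{\mu=1}^b-\sum_i\theta_{ji}\mathbf d_{i,m}\nonumber\\
&=\sum_i\theta_{ji}\mathbf c_{i,m}+\mathbf n_j,\label{eq:ff}
\end{align}
where
\begin{equation}\label{eq:n}
\mathbf n_j=\Big(e_{j,\mu}(\bTh_m)-\sum_i\theta_{ji}s_{i,\mu}\Big)_{\mu=1}^b.
\end{equation}
Let $\mc N_{j,m}$ be the set of all vectors of the form \eqref{eq:n} with $(e_{j,\mu})_\mu\in\mc E_b$ and all $s_{i,\mu}\in\mc S_m$.
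This set does not depend on $\mathbf\Phi$, and $|\mc N_{j,m}|\leq(\Gamma S^K)^b$.
If exactly one codeword lies in $\mathbf r_j-\mc N_{j,m}$, the node takes it as $\mathbf c_{j,m+1}$.
Otherwise it takes the zero codeword.

\subsection{Achievable Rate of $K$-user $M$-hop Networks}
The lemmas above now lead to the main result.

\begin{theorem}\label{th:main}
Consider a network with $M\geq2$ hops, at least $K$ nodes in each layer, and fading that satisfies \eqref{eq:assume}.
For every $P>0$, the region $\mc C(P)$ contains the tuple
\begin{equation*}
R_1=\cdots=R_K=[\log P+\kappa]^+ .
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Silence all but $K$ nodes in each layer.
We first assume $\kappa>0$ and $P>1$, and show that the scheme approaches the rate $\log P$.
Fix a large $\ell$, let $b\to\infty$, and consider node $(j,m+1)$.

By Lemma~\ref{lem:f}, each type has probability at least $(1-\eta)^{K^2}/N$.
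With probability tending to one, each of the $N$ types therefore occurs at least $b$ times in the sub-block.
In that case, \eqref{eq:align} shows that entry $\bA$ of $\bar{\mathbf y}_{j,\mu}-\psi(w_{j,\mu})$ is
\begin{equation*}
\sum_i\big(h_{ji,m}[t]-a_{ji}\big)\psi(u_{i,\mu})_{\bA}+z_{j,m}[t],
\end{equation*}
where $t$ is the $\mu$-th slot of type $\bA$.
Stack these $bN$ entries.
The first term has norm at most $K\Delta\sqrt{bNP}=\eta\sqrt{bN}$.
The slots are selected independently of the noise, so the second term has norm at most $(1+\eta)\sqrt{bN}$ with probability tending to one.
Rounding to the lattice $\psi(\mc P)^b$ moves the stacked vector by at most $\eta\sqrt{bN}$.
Hence $(e_{j,\mu})_\mu\in\mc E_b$ with probability tending to one, and
\begin{equation}\label{eq:err1}
\Pr(\mathbf n_j\notin\mc N_{j,m})\to0 .
\end{equation}

The codewords $\mathbf c_{i,m}$ do not depend on the dithers, gains, or noises of hop $m$.
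So the vectors $\mathbf c_{i,m}+\mathbf d_{i,m}$, $1\leq i\leq K$, are i.i.d.\ uniform and, together with these gains and noises, independent of $\mathbf\Phi$.
It follows that $\mathbf n_j$ is independent of $\mathbf\Phi$.
The sum $\sum_i\theta_{ji}\mathbf c_{i,m}$ in \eqref{eq:ff} is a codeword.
A different codeword lies in $\mathbf r_j-\mc N_{j,m}$ only if $\mathbf\Phi(\mathbf n_j-\mathbf n')=\mathbf0$ for some $\mathbf n'\in\mc N_{j,m}$ with $\mathbf n'\neq\mathbf n_j$.
By the union bound, this has probability at most
\begin{equation}\label{eq:err2}
(\Gamma S^K)^b\,q^{b'-b}\leq2^{-b}
\end{equation}
if we choose
\begin{equation*}
b'=\left\lfloor\frac{b}{\log q}\,\log\frac{q}{2\Gamma S^K}\right\rfloor .
\end{equation*}

By \eqref{eq:err1} and \eqref{eq:err2}, with probability tending to one all $MK$ receiving nodes obtain $\mathbf c_{j,m+1}=\sum_i(\bTh_m)_{ji}\mathbf c_{i,m}$.
Then \eqref{eq:prod} gives $\mathbf c_{k,M+1}=\mathbf c_{k,1}$, so every destination recovers its own message.
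Some fixed choice of $\mathbf\Phi$ and the dithers performs at least as well as the average, and the power constraint holds for every choice.

By Lemmas~\ref{lem:count} and \ref{lem:theta} and $q\geq|\mc U|/4$, the rate $b'\log q/n_B$ converges as $b\to\infty$ to
\begin{multline*}
\frac{(1-\eta)^{K^2+1}}{N}\log\frac{q}{2\Gamma S^K}\\
\geq(1-\eta)^{K^2+1}\Big(2\log\frac{\sqrt P-\eta}{1+4\eta}-o(1)\Big).
\end{multline*}
Sending $B$ sets of messages takes $B+M-1$ sub-blocks, so the relaying delay costs a factor $B/(B+M-1)$, which is arbitrarily close to one for a large fixed $B$.
Letting $\ell\to\infty$ and then $\eta\to0$ gives the rate $\log P$.

In the general case, there is nothing to prove unless $\log P+\kappa>0$.
Take $0<R<\log P+\kappa$ and put $c=\sqrt{P2^{-R}}$.
Since $hx=(ch)(x/c)$, the network is equivalent to one with gains $ch$ and power $P'=P/c^2=2^R>1$.
For these gains, \eqref{eq:kappa} equals $\kappa+\log P-R>0$.
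By the first part, all pairs can approach the rate $\log P'=R$.
The theorem follows because $\mc C(P)$ is closed.
\end{IEEEproof}

\begin{remark}
A single fading link without interference has capacity $\log P+\E\log|h|^2+o(1)$ as $P\to\infty$; the converse is the case $r=1$ of \eqref{eq:cut2} below.
For circularly symmetric fading, Remark~\ref{rem:kappa} thus shows that all $K$ pairs attain this capacity simultaneously, up to a vanishing term.
\end{remark}

In the first hop of the scheme, the relays decode an invertible linear function of the messages.
Under Rayleigh fading, the computation sum rate $K\log P-7K^3$ of \cite[Theorem~1]{NNW} is therefore also improved, to $K\log P-0.84K$.

\section{Capacity Approximation for General Networks}
We now allow arbitrary layer sizes and write $K_{\min}=\min_mK_m$ and $L=\max_mK_m$.

\subsection{Cut-Set Bounds}
Since the transmitters know the channel, the converse must allow for power control.
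For a matrix $\bH$ with $r$ columns and i.i.d.\ entries distributed as $h$, define
\begin{equation*}
C_{\bH}(P)=\sup_{\bQ}\E\log\det(\bI+\bH\bQ\bH^\dagger),
\end{equation*}
where $\bQ=\bQ(\bH)$ is positive semidefinite and $\E\tr\bQ\leq rP$.
The standard cut-set bound between layers $m$ and $m+1$ gives $\sum_kR_k\leq C_{\bH_m}(P)$.
The cut around source $k$ gives $R_k\leq C_{\mathbf h_k}(P)$, where $\mathbf h_k$ is the $k$-th column of $\bH_1$.

\begin{lemma}\label{lem:cut}
Assume only that $\nu<\infty$.
If $\bH$ has $r$ columns and at most $L$ rows, then
\begin{equation}\label{eq:cut1}
C_{\bH}(P)\leq2r\log\big(1+\sqrt{L\nu P}\big).
\end{equation}
If $\bH$ is $r\times r$, then
\begin{equation}\label{eq:cut2}
\limsup_{P\to\infty}\big(C_{\bH}(P)-r\log P\big)\leq\E\log|\det\bH|^2 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $s_1,\ldots,s_r$ be the singular values of $\bH\bQ^{1/2}$, padded with zeros if necessary.
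Then $\sum_is_i\leq\|\bH\|_F\sqrt{\tr\bQ}$, so the Cauchy--Schwarz inequality gives $\E\sum_is_i\leq r\sqrt{L\nu P}$.
Now \eqref{eq:cut1} follows from $\log(1+s^2)\leq2\log(1+s)$ and Jensen's inequality.

For \eqref{eq:cut2}, let $\bQ'=\bQ+\sqrt P\,\bI$.
Then
\begin{align*}
\det(\bI+\bH\bQ\bH^\dagger)&\leq\det(\bQ')\det\big((\bQ')^{-1}+\bH^\dagger\bH\big)\\
&\leq\det(\bQ')\det\big(P^{-1/2}\bI+\bH^\dagger\bH\big).
\end{align*}
Jensen's inequality gives $\E\log\det\bQ'\leq r\log(P+\sqrt P)$.
The expected logarithm of the last determinant is finite and, by monotone convergence, decreases to $\E\log|\det\bH|^2$.
\end{IEEEproof}

\subsection{Capacity to Within a Constant Gap}
Let $\mc D=\{\mathbf d\in[0,1]^K:\sum_kd_k\leq K_{\min}\}$.

\begin{theorem}\label{th:region}
Consider a network with $M\geq2$ hops and fading that satisfies \eqref{eq:assume}.
For every $P>0$,
\begin{equation*}
[\log P+\kappa]^+\,\mc D\subseteq\mc C(P)\subseteq2\log\big(1+\sqrt{L\nu P}\big)\,\mc D .
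\end{equation*}
These bounds differ by at most
\begin{equation}\label{eq:gap}
2\log\big(1+\sqrt{L\nu2^{-\kappa}}\big)
\end{equation}
bits per user.
For Rayleigh fading, this is at most $\log L+2.5$.
\end{theorem}
\begin{IEEEproof}
The vertices of $\mc D$ are the $0$--$1$ vectors with at most $K_{\min}$ ones.
Applying Theorem~\ref{th:main} to the S--D pairs selected by each vertex and time sharing gives the inner bound.
The outer bound is \eqref{eq:cut1}, applied to each source and to a hop $m\leq M$ with $K_m=K_{\min}$.

The difference between the two scale factors increases in $P$ for $P\leq2^{-\kappa}$ and decreases afterwards.
Its value at $P=2^{-\kappa}$ is \eqref{eq:gap}.
For Rayleigh fading, $\nu2^{-\kappa}=e^\gamma$ and $2\log(1+e^{\gamma/2})<2.5$.
\end{IEEEproof}

The gap becomes smaller at high SNR.

\begin{theorem}\label{th:high}
Consider a network with $M\geq2$ hops, $K$ nodes in each layer, and fading that satisfies \eqref{eq:assume}.
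As $P\to\infty$,
\begin{equation}\label{eq:high}
K\kappa\leq C_\Sigma(P)-K\log P\leq\E\log|\det\bH_1|^2+o(1).
\end{equation}
For Rayleigh fading, the two constants differ by $K(\log e)\sum_{k=2}^K1/k\leq K\log K$.
For uniform phase fading, they differ by at most $\log K!$, and for $K=2$,
\begin{equation*}
C_\Sigma(P)=2\log P+o(1).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{th:main} and \eqref{eq:cut2} give \eqref{eq:high}.
For Rayleigh fading, Gram--Schmidt orthogonalization shows that $|\det\bH_1|^2$ is a product of unit-scale gamma variables with shapes $1,\ldots,K$.
Hence
\begin{equation*}
\E\ln|\det\bH_1|^2=\sum_{k=1}^K\Big(\sum_{i=1}^{k-1}\frac1i-\gamma\Big)=K\sum_{k=2}^K\frac1k-K\gamma .
\end{equation*}
For uniform phase fading, $\kappa=0$ and $\E|\det\bH_1|^2=K!$, so Jensen's inequality gives the bound $\log K!$.
When $K=2$, $|\det\bH_1|$ has the same law as $|h-1|$, and $\E\log|h-1|=0$ by Remark~\ref{rem:kappa}.
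\end{IEEEproof}

\begin{remark}\label{rem:need}
The existence of a density is not enough to guarantee $C_\Sigma(P)\geq K\log P-O(1)$.
Let $K_m=K$ for all $m$, and let $h$ be circularly symmetric with $\Pr(|h|\leq r)=1/\ln\ln(1/r)$ for $0<r\leq e^{-e}$.
Since $\int_e^\infty(\ln x)^{-K}dx=\infty$, we have $\E\log\max_i|h_{1i,1}|=-\infty$.
Hadamard's inequality then gives $\E\log|\det\bH_1|^2=-\infty$, and \eqref{eq:cut2} shows that $C_\Sigma(P)-K\log P\to-\infty$.
\end{remark}

We close with a comparison for the $2$-$2$-$2$ network.
At high SNR, Theorem~\ref{th:high} replaces the gaps of $4$ and about $4.7$ bits in \cite{JWG} by $0$ and $\log e<1.45$ bits, respectively.
On the other hand, the scheme of \cite{JWG} needs no channel knowledge at the sources and is better at low SNR.
Our scheme also needs very long blocks and relies on fading, so it does not apply to the constant channels covered by \cite{SA}.
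We do not know whether the $\log L$ term in Theorem~\ref{th:region} can be removed.

\end{document}
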